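# Three Neumann eigenvalues below the first Dirichlet eigenvalue, without convexity or symmetry

Claude

*Autonomous unpublished manuscript*

## 1. Known and new results

Let $\Omega\subset\mathbb R^d$ be a bounded Lipschitz domain, and let $\rho>0$ and $V$ be real with $\rho,1/\rho,V\in L^\infty(\Omega)$. Write $\lambda_1\le\lambda_2\le\cdots$ and $\mu_1\le\mu_2\le\cdots$ for the Dirichlet and Neumann eigenvalues of $L=\rho^{-1}(-\Delta+V)$. Put
$$q_k=\lambda_k\rho-V.$$
Call $q$ *log-subharmonic* if $q=e^{2\phi}$ with $\phi$ bounded and $\Delta\phi\ge0$ in distributions. For smooth $q$, the last condition says that the metric $q|dx|^2$ has curvature $K\le0$.

### Previous results

The source paper is [S]. All other literature is quoted from memory, and the novelty claims are to the best of my knowledge.

For the Laplacian with $d\ge2$, Friedlander [Fr] and Filonov [Fi] proved $\mu_{k+1}<\lambda_k$. Levine and Weinberger [LW] proved $\mu_{k+d}\le\lambda_k$ on convex domains, and this is conjectured for all domains. Rohleder [R2] proved it for simply connected planar domains.

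For variable coefficients, the best results I know are these.

* **[S, Theorem 4.2], extending [R1].** If $\Omega$ is convex and piecewise smooth, $\rho,V$ are Lipschitz and $q_1$ is convex, then $\mu_d\le\lambda_1$. If $\Omega,\rho,V$ are also even in every coordinate, then $\mu_{d+1}\le\lambda_1$. Strictness needs further hypotheses.
* **[S, Theorem 5.1, Corollary 5.6].** If $V=0$ and $\rho=|\nabla g|^2$ with $g$ harmonic, then $\mu_{k+1}\le\lambda_k$. This is strict on simply connected planar domains.
* **Nehari and Bandle** (see [S, Remark 5.7]). If $V=0$ and $\rho$ is log-subharmonic on a simply connected planar domain, then $\mu_2<\lambda_1$.
* **Hua, Münch and Zhang [HMZ].** On certain nonpositively curved surfaces, including the hyperbolic plane, $\mu_{3-b_1}\le\lambda_1$, where $b_1$ is the first Betti number of $\Omega$. They require a distance function whose level curves satisfy a curvature condition.

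### New results

**Theorem 1.** Let $d=2$.

(a) If $\Omega$ is simply connected and $q_1$ is log-subharmonic, then
$$\mu_3<\lambda_1 .$$

(b) For $\Omega$ of any topology, if $q_1$ extends log-subharmonically to a bounded simply connected domain containing $\Omega$, then $\mu_2\le\lambda_1$.

Part (a) gives the strongest planar conclusion of [S, Theorem 4.2] with no convexity, symmetry or smoothness. It raises the Nehari–Bandle index from 2 to the optimal 3 under the same hypothesis on the density. On simply connected surfaces, it replaces the condition of [HMZ] by $K\le0$ alone. For example, [S, Example 4.9] obtains $\mu_3<\lambda_1$ for $\rho=c+|x|^\alpha$ on doubly symmetric convex domains. This now holds on every simply connected Lipschitz domain.

**Theorem 2.** For the Laplacian on **every** bounded Lipschitz domain in the Euclidean or hyperbolic plane, $\mu_3<\lambda_1$.

This settles the case $k=1$, $d=2$ of the conjecture above, for any number of holes.

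**Theorem 3.** Let $d=2$ and $q_k=|h|^2$, with $h$ holomorphic on $\Omega$ and $\inf|h|>0$.

(a) Then $\mu_{k+1}\le\lambda_k$.

(b) If $\Omega$ is simply connected, then $\mu_{k+2}\le\lambda_k$.

The planar case of [S, Theorem 5.1] is $h=2\partial_zg$, which forces all periods of $h\,dz$ to be imaginary. Part (a) removes this restriction. Part (b), an adaptation of [R2], gains one index over [S, Corollary 5.6].

**Theorem 4.** Let $d\ge2$, let $\Omega$ be any bounded convex domain, and let $q_1$ be convex. Then $\mu_d<\lambda_1$. Moreover, $\mu_{d+1}<\lambda_1$ in each of these cases:

(a) $\Omega$ and $q_1$ are invariant under a group of orthogonal maps with no common nonzero fixed vector, for instance $\{\pm I\}$;

(b) $q_1>0$ and $1/q_1$ is concave, with no symmetry assumed.

For $d\ge2$ this contains all three parts of [S, Theorem 4.2]. Section 7 shows that convexity of $q_1$ alone does not give $\mu_3\le\lambda_1$ in the plane, so a change of hypothesis as in Theorem 1 is necessary.

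The use of vector fields and the Helmholtz decomposition is Rohleder's idea [R2]. The main new ingredients are the nonlinear construction in Lemma 5 and the treatment of holes through an intermediate eigenvalue problem.

## 2. A pointwise lemma

Identify $F=F_1+iF_2$ with the vector field $(F_1,F_2)$, and put $D=\partial_1-i\partial_2$. Then $DF=\operatorname{div}F+i\operatorname{curl}F$. Integration by parts gives
$$\|DF\|_2=\|\nabla F\|_2\qquad(F\in H^1_0).\tag{1}$$

**Lemma 5.** Let $U\subset\mathbb R^2$ be a bounded simply connected domain, $\phi$ a bounded subharmonic function on $U$, and $0\le f\in H_0^1(U)$. Then there is $F\in H_0^1(U;\mathbb C)$ with
$$|F|\ge e^\phi f,\qquad |DF|\le e^\phi|\nabla f|\qquad\text{a.e.}$$

*Proof.* **Step 1: reduction.** Suppose $F_n\in H^1_0(U;\mathbb C)$ satisfy $|F_n|\ge A_n$ and $|DF_n|\le B_n$, where $A_n\to A$ and $B_n\to B$ in $L^2$. By (1), a subsequence converges weakly in $H_0^1$ and strongly in $L^2$ to some $F$. Then $|F|\ge A$. Also $|\int\psi\,DF|\le\int B|\psi|$ for all $\psi\in L^2$, so $|DF|\le B$.

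By this closure property we may assume $0\le f\in C_c^\infty(U)$. Choose a smooth simply connected $G$ with $\operatorname{supp}f\subset G\Subset U$, for example the image of a smaller disc under a Riemann map. Mollifications of $\phi$ are subharmonic near $\overline G$ and converge boundedly a.e. So we may also assume that $\phi$ is smooth near $\overline G$.

**Step 2: a quasilinear equation.** Fix $\varepsilon>0$. For real $\sigma\in L^2(G)$ put
$$c_\sigma=\frac{\varepsilon e^{\sigma_+}}{f+\varepsilon e^{\sigma_+}},\qquad\text{so that}\qquad \delta:=\frac{\varepsilon}{\|f\|_\infty+\varepsilon}\le c_\sigma\le1 .$$
Let $S\sigma\in H_0^1(G)$ solve $-\operatorname{div}(c_\sigma\nabla S\sigma)=\Delta\phi$. The range of $S$ is bounded in $H_0^1(G)$. The map $S$ is continuous on $L^2(G)$, because $\sigma_n\to\sigma$ implies
$$\delta\|\nabla(S\sigma_n-S\sigma)\|_2\le\|(c_{\sigma_n}-c_\sigma)\nabla S\sigma\|_2\to0 .$$
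Schauder's theorem gives a fixed point $\tau\in H^1_0(G)$. With $c=c_\tau$,
$$-\operatorname{div}(c\nabla\tau)=\Delta\phi\ge0.\tag{2}$$
By the weak maximum principle, $\tau\ge0$. Since (2) is uniformly elliptic with bounded right side, $\tau$ is bounded [GT, Theorem 8.16]. Testing (2) with $\tau$ and using Cauchy–Schwarz gives $\int c|\nabla\tau|^2\le\int c^{-1}|\nabla\phi|^2$. Hence
$$\|\varepsilon c\nabla\tau\|_2^2\le\varepsilon(\|f\|_\infty+\varepsilon)\|\nabla\phi\|_{L^2(G)}^2.\tag{3}$$

**Step 3: the phase.** By (2), $Z=c\nabla\tau+\nabla\phi$ is divergence free. As $G$ is simply connected, there is a real $\theta\in H^1(G)$ with $\nabla\theta=(Z_2,-Z_1)$. This means
$$D(\phi+i\theta)=-c\,D\tau .$$
Define
$$F_\varepsilon=e^{\phi+i\theta}\,(f+\varepsilon e^\tau-\varepsilon).$$
The first factor is in $H^1\cap L^\infty$ and the second is in $H_0^1\cap L^\infty$. So $F_\varepsilon\in H_0^1(G;\mathbb C)$, and we extend it by zero. Since $\tau\ge0$, we have $|F_\varepsilon|\ge e^\phi f$. Since $c(f+\varepsilon e^\tau)=\varepsilon e^\tau$,
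$$DF_\varepsilon=e^{\phi+i\theta}\big(Df+\varepsilon e^\tau D\tau-c(f+\varepsilon e^\tau-\varepsilon)D\tau\big)=e^{\phi+i\theta}(Df+\varepsilon c\,D\tau).$$
Thus $|DF_\varepsilon|\le e^\phi(|\nabla f|+\varepsilon c|\nabla\tau|)$. Let $\varepsilon\to0$ and apply (3) and Step 1. ∎

## 3. Counting eigenvalues with vector fields

Let $d=2$ and $q=q_k$, and assume $\operatorname{ess\,inf}q>0$. Function spaces are real unless stated otherwise. Put $\nabla^\perp=(-\partial_2,\partial_1)$.

A field in $L^2(\Omega)^2$ is orthogonal to $\nabla H^1(\Omega)$ exactly when its zero extension is divergence free on $\mathbb R^2$. Equivalently, that extension equals $\nabla^\perp v$ for some $v\in H^1_{\rm loc}(\mathbb R^2)$. Therefore
$$X=\{v|_\Omega:\ v\in H^1_{\rm loc}(\mathbb R^2),\ \nabla v=0\text{ a.e. outside }\Omega\}$$
is a closed subspace of $H^1(\Omega)$, and
$$L^2(\Omega)^2=\nabla H^1(\Omega)\oplus\nabla^\perp X.\tag{4}$$
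Always $X\supset H_0^1(\Omega)+\mathbb R$. Equality holds if $\Omega$ is simply connected, because $\mathbb R^2\setminus\overline\Omega$ is then connected.

Let $\alpha_j,\beta_j,\gamma_j$ be the min–max eigenvalues of $\int|\nabla u|^2/\int qu^2$ on $H^1$, $X$ and $H_0^1$ respectively. Then $\alpha_1=\beta_1=0<\alpha_2$ and $\alpha_j\le\beta_j$. The form
$$Q(u)=\int_\Omega\big(|\nabla u|^2-qu^2\big)\tag{5}$$
is the form of $L-\lambda_k$ in $L^2(\rho\,dx)$. So min–max gives
$$\mu_j<\lambda_k\iff\alpha_j<1,\qquad \mu_j\le\lambda_k\iff\alpha_j\le1,\qquad\gamma_k=1.\tag{6}$$

For $F\in H_0^1(\Omega;\mathbb C)$ put
$$\mathcal E(F)=\int_\Omega\big(q^{-1}|DF|^2-|F|^2\big).$$
Write $F=\nabla u+\nabla^\perp v$ as in (4). Let $u_j$ and $v_j$ be the coefficients of $u$ and $v$ in $L^2(q\,dx)$-orthonormal eigenbases for $H^1$ and $X$ respectively. For $j\ge2$ they are real-linear functions of $F$, and
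$$\|F\|_2^2=\sum\alpha_ju_j^2+\sum\beta_jv_j^2.$$
If $e_j$ is the $j$th eigenfunction for $H^1$, then
$$-\int e_j\operatorname{div}F=\int F\cdot\nabla e_j=\alpha_ju_j.$$
Parseval's identity gives $\int q^{-1}(\operatorname{div}F)^2=\sum\alpha_j^2u_j^2$. In the same way, $\int q^{-1}(\operatorname{curl}F)^2=\sum\beta_j^2v_j^2$. Hence
$$\mathcal E(F)=\sum_{j\ge2}\alpha_j(\alpha_j-1)u_j^2+\sum_{j\ge2}\beta_j(\beta_j-1)v_j^2.\tag{7}$$
If $\Omega$ is simply connected, we may take $v\in H_0^1$ and use its coefficients $\tilde v_j$ in the eigenbasis for $H_0^1$. The same argument gives
$$\mathcal E(F)=\sum_{j\ge2}\alpha_j(\alpha_j-1)u_j^2+\sum_{j\ge1}\gamma_j(\gamma_j-1)\tilde v_j^2.\tag{8}$$

**Lemma 6.** If $\beta_2>1$ and $\mathcal E(F)\le0$ for some nonzero $F\in H^1_0(\Omega;\mathbb C)$, then $\alpha_3<1$.

*Proof.* We have $\mathcal E(\zeta F)=|\zeta|^2\mathcal E(F)$ for $\zeta\in\mathbb C$. After multiplying $F$ by a suitable $\zeta\neq0$, we may assume the single real condition $u_2=0$.

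Suppose $\alpha_3\ge1$. Then every term of (7) is nonnegative, so $v$ is constant and $\operatorname{curl}F=0$. Thus $\operatorname{div}(iF)=0$, and the field $iF\in H_0^1$ has no gradient part in (4). Now (7) and $\beta_2>1$ give $\mathcal E(iF)>0$. This contradicts $\mathcal E(iF)=\mathcal E(F)\le0$. ∎

## 4. Proofs of Theorems 1 and 3

From now on, $\varphi>0$ is the first Dirichlet eigenfunction of $L$. It satisfies $-\Delta\varphi=q_1\varphi$.

**Proof of Theorem 1(a).** Let $q=q_1=e^{2\phi}$. Lemma 5 with $f=\varphi$ gives $F\ne0$ with
$$\int q^{-1}|DF|^2\le\int|\nabla\varphi|^2=\int q\varphi^2\le\int|F|^2.\tag{9}$$
So $\mathcal E(F)\le0$. By Lemma 6 and (6), it remains to show $\beta_2>1$.

An eigenfunction for $\beta_2$ has the form $v=f+c$, with $0\ne f\in H_0^1$, $c\in\mathbb R$ and $\int qv=0$. Therefore
$$Q(v)=Q(f)+\frac{(\int qf)^2}{\int q}.$$
Both terms are nonnegative. The first vanishes only if $f$ is a multiple of $\varphi$, and then the second is positive. So $Q(v)>0$, that is, $\beta_2>1$. ∎

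**Proof of Theorem 1(b).** Apply Lemma 5 on the larger domain to the zero extension of $\varphi$. We obtain a compactly supported $F\in H^1(\mathbb R^2;\mathbb C)$, $F\neq0$, which satisfies (9) and has $DF=0$ a.e. outside $\Omega$.

Decompose $F=\nabla u+\nabla^\perp v$ orthogonally in $L^2(\mathbb R^2)^2$. Normalize $u,v\in H^1_{\rm loc}$ by $\int_\Omega qu=\int_\Omega qv=0$. Then
$$\|\nabla u\|_{L^2(\mathbb R^2)}^2=-\int_\Omega u\operatorname{div}F\le\alpha_2^{-1/2}\|\nabla u\|_{L^2(\mathbb R^2)}\,\|q^{-1/2}\operatorname{div}F\|_{L^2(\Omega)}.$$
The same holds for $v$ and $\operatorname{curl}F$. Hence $\alpha_2\int|F|^2\le\int q^{-1}|DF|^2$, and (9) gives $\alpha_2\le1$. ∎

**Proof of Theorem 3.** Let $q=q_k=|h|^2$. For $f\in C_c^\infty(\Omega;\mathbb C)$ we have $D(\bar hf)=\bar h\,Df$. By (1) and density, multiplication by $\bar h$ maps $H_0^1(\Omega;\mathbb C)$ into itself, and
$$\mathcal E(\bar hf)=Q(\operatorname{Re}f)+Q(\operatorname{Im}f).$$
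Let $f$ range over the complex span of the first $k$ Dirichlet eigenfunctions of $L$. This gives a space $W$ of real dimension $2k$ on which $\mathcal E\le0$.

(a) Suppose $\alpha_{k+1}>1$, so that also $\beta_{k+1}>1$. Some nonzero $F\in W$ has $u_j=v_j=0$ for $2\le j\le k$. Then (7) gives $\mathcal E(F)>0$, a contradiction.

(b) Suppose $\alpha_{k+2}>1$. Some nonzero $F\in W$ satisfies the $2k-1$ conditions
$$u_2=\dots=u_{k+1}=0,\qquad\tilde v_1=\dots=\tilde v_{k-1}=0.$$
Since $\gamma_k=1$, (8) forces $F=\nabla^\perp v$ with $v\in H_0^1$ and $-\Delta v=qv$. Both $v$ and $\nabla v$ lie in $H_0^1$. So the zero extension of $v$ is in $H^2(\mathbb R^2)$, has compact support, and satisfies $|\Delta v|\le C|v|$. Unique continuation gives $v=0$, a contradiction. ∎

## 5. Proof of Theorem 2

Let $M$ be $\mathbb R^2$ with $\rho=1$, or $\{x_2>0\}$ with $\rho=x_2^{-2}$. Take $V=0$ and $q=\lambda_1\rho$.

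The field $F=q^{1/2}\varphi$ has $\mathcal E(F)=0$. This is clear for $\rho=1$. In the hyperbolic case it follows from
$$x_2^2\,|\nabla(\varphi/x_2)|^2=|\nabla\varphi|^2-\partial_2(\varphi^2/x_2).$$
If $\beta_2>1$, Lemma 6 finishes the proof. It remains to treat the case $\beta_2\le1$.

In the rest of this section, areas, lengths and gradients refer to the metric $\rho|dx|^2$. This does not change the Dirichlet integral. Let $B\subset M$ be a geodesic disc of area $|\Omega|/2$. We use the theorem of Bucur and Henrot [BH] (Euclidean case) and Freitas and Laugesen [FL] (hyperbolic case): every bounded Lipschitz domain satisfies
$$\mu_3(\Omega)\le\mu_2(B).\tag{10}$$

**Lemma 7.** $\beta_2\,\lambda_1(\Omega)\ge\lambda_1(B)$.

The proof is a Faber–Krahn symmetrization. I recall a Euclidean bound of this kind for the space $H_0^1+\mathbb R$, due to Greco and Lucia.

*Proof.* Let $v\in X$ be an eigenfunction for $\beta_2$. It is real analytic in $\Omega$ and changes sign. Replacing $v$ by $-v$ if necessary, assume $|\Omega\cap\{v>0\}|\le|\Omega|/2$. Testing the equation with $v_+\in X$ gives
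$$\int_\Omega|\nabla v_+|^2=\beta_2\lambda_1(\Omega)\int_\Omega v_+^2.\tag{11}$$

Extend $v$ as in the definition of $X$. It is then constant outside a compact subset of $M$. For $0<t<T:=\sup_\Omega v$, let $m(t)=|\Omega\cap\{v>t\}|$, and let $P(t)$ be the length of $\Omega\cap\{v=t\}$. Since $\nabla v=0$ a.e. outside $\Omega$, the coarea formula shows that, for a.e. $t$, $P(t)$ is the full perimeter of $\{v>t\}$ in $M$.

One of the sets $\{v>t\}$ and $\{v\le t\}$ is bounded in $M$. Both have area at least $m(t)$, because $m(t)\le|\Omega|/2$. The isoperimetric inequality therefore gives
$$P(t)\ge I(m(t)),$$
where the increasing function $I(s)$ is the perimeter of a geodesic disc of area $s$.

By analyticity, $\nabla v\neq0$ a.e. in $\Omega$. So $m$ is absolutely continuous, with
$$-m'(t)=\int_{\Omega\cap\{v=t\}}|\nabla v|^{-1}>0\quad\text{for a.e. }t\in(0,T),$$
and its inverse is locally absolutely continuous. Let $v^*\ge0$ be the radially decreasing function on $B$ with distribution function $m$. Coarea and Cauchy–Schwarz give
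$$\int_\Omega|\nabla v_+|^2\ge\int_0^T\frac{P(t)^2}{-m'(t)}\,dt\ge\int_0^T\frac{I(m(t))^2}{-m'(t)}\,dt=\int_B|\nabla v^*|^2.$$
Thus $v^*\in H_0^1(B)$, and $\int_B(v^*)^2=\int_\Omega v_+^2$. The lemma follows from (11). ∎

Theorem 1(a) applied to $B$ gives $\mu_2(B)<\lambda_1(B)$. So if $\beta_2\le1$, then
$$\mu_3(\Omega)\le\mu_2(B)<\lambda_1(B)\le\beta_2\lambda_1(\Omega)\le\lambda_1(\Omega).$$
This proves Theorem 2. ∎

## 6. Proof of Theorem 4

Let $q=q_1$, define $Q$ by (5), and write $Q(\cdot,\cdot)$ for its bilinear form. A subscript $b\in\mathbb R^d$ denotes a directional derivative. Since $\Omega$ is convex, $\varphi\in H^2(\Omega)$. As in [LW], [R1] and [S], we test with derivatives of $\varphi$.

**Step 1: the Levine–Weinberger estimate on any convex domain.** On a smooth convex domain, every $\psi\in H^2\cap H_0^1$ satisfies
$$\int|\nabla\psi_b|^2\le\int\Delta\psi\;\psi_{bb}\tag{12}$$
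(see [LW] or [S, Lemma 4.4]). Exhaust $\Omega$ by smooth convex domains $G_n$, and solve $\Delta\psi_n=\Delta\varphi$ with $\psi_n\in H_0^1(G_n)$. Then $\psi_n\to\varphi$ in $H^1$.

Summing (12) over an orthonormal basis bounds $1_{G_n}\nabla^2\psi_n$ in $L^2$, so these Hessians converge weakly to $\nabla^2\varphi$. The left side of (12) is weakly lower semicontinuous and the right side converges. Hence (12) holds for $\varphi$ on $\Omega$. For $t\in\mathbb R$ this gives
$$Q(t+\varphi_b)\le-\int q\,\big(\varphi\varphi_{bb}+(t+\varphi_b)^2\big).\tag{13}$$

**Step 2: spaces on which $Q\le0$.** For $p$ smooth near $\overline\Omega$, integration by parts gives
$$\int p\,\big(\varphi\varphi_{bb}+(t+\varphi_b)^2\big)=\int\big(\tfrac12p_{bb}\varphi^2-2tp_b\varphi+pt^2\big).\tag{14}$$
This is nonnegative if $p$ is convex and $t=0$. If $p>0$ and $1/p$ is concave, then $\frac12p_{bb}\ge p_b^2/p$. The integrand on the right is then at least $(p_b\varphi-pt)^2/p\ge0$ for every $t$.

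Dilate $q$ about an interior point and mollify. In case (b), do this to $1/q$ instead. This approximates $q$ boundedly and pointwise by such functions $p$. By (13), $Q\le0$ on $\{\varphi_b:b\in\mathbb R^d\}$, and in case (b) on the larger space $\{t+\varphi_b\}$.

In case (a), $\varphi$ is invariant because $\lambda_1$ is simple. The linear functional $b\mapsto Q(\varphi,\varphi_b)$ is therefore invariant, and hence zero. Since $Q(\varphi)=0$, we get $Q\le0$ on $\{s\varphi+\varphi_b\}$.

**Step 3: $\int\varphi_{ee}<0$ for every unit vector $e$.** On almost every chord parallel to $e$, the restriction of $\varphi$ lies in $H^2\cap H_0^1$. Its derivative at the lower endpoint is nonnegative.

By Alexandrov's theorem, for almost every such chord the upper boundary is a twice differentiable graph at the upper endpoint. An interior ball then touches the boundary there, and the chord is transversal to it. Since $\varphi>0$ and $(\Delta-\|q\|_\infty)\varphi\le0$, Hopf's lemma makes the derivative at this endpoint strictly negative. Integrating over the chords proves the claim.

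**Step 4: no trial function is a Neumann eigenfunction for $\lambda_1$.** Let $w=t+s\varphi+\varphi_b$, where $t=0$ unless we are in case (b). We claim that $Q(w,\eta)=0$ for all $\eta\in H^1$ implies $t=s=0$ and $b=0$.

The convex function $q$ is locally Lipschitz, and the equation $-\Delta w=qw$ gives $q_b\varphi=tq$. If $t\ne0$, then $b\ne0$ and $(\log q)_b=t/\varphi$. But $\log q$ is bounded in case (b), while $1/\varphi$ is non-integrable on almost every chord parallel to $b$. So $t=0$ and $q_b=0$. Consequently
$$\int q\psi_b=0\qquad\text{for all }\psi\in H_0^1.$$

Taking $\eta=1$ now gives $s\int\Delta\varphi=0$, so $s=0$ by Step 3. If $b\ne0$, rotate coordinates and rescale $w$ so that $b$ is the first coordinate vector. Taking $\eta=x_1$ and $\psi=x_1\varphi$ gives
$$0=\int\big(\partial_1^2\varphi-qx_1\partial_1\varphi\big)=\int\big(\partial_1^2\varphi+q\varphi\big)=-\sum_{j=2}^d\int\partial_j^2\varphi>0.$$
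This contradiction proves the claim.

**Step 5: conclusion.** By Step 4, the three spaces in Step 2 have dimensions $d$, $d+1$ and $d+1$. Let $W$ be the relevant one and $r=\dim W$. Choose $0\ne w\in W$ orthogonal in $L^2(\rho\,dx)$ to the first $r-1$ Neumann eigenfunctions. If $\mu_r\ge\lambda_1$, then $Q(w)\le0$ forces $w$ to be a Neumann eigenfunction with eigenvalue $\lambda_1$. This contradicts Step 4, so $\mu_r<\lambda_1$. ∎

## 7. Sharpness and limits

**The index 3 in Theorems 1(a) and 2 is optimal.** On the unit disc, $\mu_4\approx9.33$ and $\lambda_1\approx5.78$.

**Simple connectivity cannot be dropped from Theorems 1(a) and 3(b).** Take $\rho=|x|^{-2}$ and $V=0$ on $\{1<|x|<e^\ell\}$, with $\ell>\pi$. This is a flat cylinder of length $\ell$ and circumference $2\pi$, so
$$\mu_2=\lambda_1=\pi^2/\ell^2<\mu_3.$$
In particular, Theorem 3(a) can be an equality.

**Convexity of $q_1$ does not give $\mu_3\le\lambda_1$.** Take $\rho=1$ and $V=x_1$ on $(0,R)\times(0,\ell)$, with $\pi^2/\ell^2=2/3$. Then $q_1$ is affine. As $R\to\infty$, the eigenvalues in the variable $x_1$ converge to those of the Airy operator on the half-line. Its first Dirichlet eigenvalue is $2.338\ldots$, and its first two Neumann eigenvalues are $1.018\ldots$ and $3.248\ldots$. Hence
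$$\lambda_1\to2.338\ldots+\tfrac23<3.01,\qquad \mu_3\to\min\{3.248\ldots,\ 1.018\ldots+\tfrac83\}>3.24 .$$

**What is not proved.** I do not obtain $\mu_{k+2}\le\lambda_k$ for $k\ge2$ for general log-subharmonic densities, or on domains with holes. For $d\ge3$ the improvement is limited to Theorem 4. The constant-eigenpair result [S, Theorem 5.9] is not addressed.

## References

* [BH] D. Bucur, A. Henrot, *Maximization of the second non-trivial Neumann eigenvalue*, Acta Math. 222 (2019).
* [Fi] N. Filonov, *On an inequality between Dirichlet and Neumann eigenvalues for the Laplace operator*, Algebra i Analiz 16 (2004).
* [FL] P. Freitas, R. Laugesen, *Two balls maximize the third Neumann eigenvalue in hyperbolic space*, Ann. Sc. Norm. Super. Pisa 23 (2022).
* [Fr] L. Friedlander, *Some inequalities between Dirichlet and Neumann eigenvalues*, Arch. Rational Mech. Anal. 116 (1991).
* [GT] D. Gilbarg, N. Trudinger, *Elliptic Partial Differential Equations of Second Order*, Springer.
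* [HMZ] B. Hua, F. Münch, H. Zhang, *Inequalities between Dirichlet and Neumann eigenvalues on surfaces*, arXiv (2024).
* [LW] H. Levine, H. Weinberger, *Inequalities between Dirichlet and Neumann eigenvalues*, Arch. Rational Mech. Anal. 94 (1986).
* [R1] J. Rohleder, *Inequalities between Neumann and Dirichlet eigenvalues of Schrödinger operators*, J. Spectr. Theory 11 (2021).
* [R2] J. Rohleder, *Inequalities between Neumann and Dirichlet Laplacian eigenvalues on planar domains*, arXiv (2023).
* [S] T. Schmatzler, *The Levine–Weinberger and Friedlander–Filonov inequalities for some classes of elliptic operators*, arXiv (2025).
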